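\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{An Elementary Analysis of Lossy Population Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Moitra and Saks that lossy population recovery can be solved in polynomial time. The task is to learn a distribution on $\{0,1\}^n$ to within $\eps$, from samples in which each coordinate survives with probability $\mu$ and is otherwise erased. The original proof, and the later ones that found the optimal exponent, use a linear program that is analyzed with Hadamard's three circle or three lines theorem. Here the estimator is written down explicitly, and its analysis consists of two identities for the matrix of partial sums and the derivatives of two squared norms. No linear programming, complex numbers or estimates for special functions are used. The same argument gives the optimal exponent of $1/\eps$ in the number of samples.
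\end{abstract}

\section{Introduction}

\subsection{Background and Our Results}

Population recovery originates in work of Dvir, Rao, Wigderson and Yehudayoff \cite{DRWY} on learning DNFs. An example adapted from \cite{PSW} conveys the idea:

\begin{quote}
You mail out a long questionnaire of yes-or-no questions. Everyone replies truthfully, but everyone skips a random nine tenths of the questions. Without ever seeing a complete form, can you tell which complete lists of answers are common, and how common they are?
\end{quote}

Formally, there is an unknown distribution $\pi$ on $\{0,1\}^n$, of arbitrary support size, and a known parameter $\mu\in(0,1]$. A sample is produced in two steps:
\begin{itemize}
\item A hidden string $a$ is drawn from $\pi$.
\item Independently, each bit of $a$ is shown with probability $\mu$ and appears as `?' otherwise.
\end{itemize}
From independent samples we must find a set $S$ containing every string of probability more than $\eps$, and estimate $\pi(a)$ to within $\eps$ for each $a\in S$. Throughout, $\eps,\delta\in(0,1)$ and logarithms are natural. In statements about running time, $\mu$ is a fixed rational number.

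Dvir et al.\ \cite{DRWY} solved the problem in polynomial time when $\mu$ exceeds roughly $0.365$, and Batman et al.\ \cite{BIMP} lowered this threshold to $1-1/\sqrt2$. Wigderson and Yehudayoff \cite{WY} handled every $\mu>0$ in time quasi-polynomial in the support size. Moitra and Saks \cite{MS} then proved that, for every $\mu>0$, the time and the number of samples can be taken to be
\begin{equation}\label{eq:MS}
O\big((n/\eps)^{2f(\mu)}\big),\qquad f(\mu)=\frac1\mu\log\frac2\mu+O(1).
\end{equation}
Their analysis was sharpened independently by Polyanskiy, Suresh and Wu \cite{PSW} and by De, O'Donnell and Servedio \cite{DOS}. In particular, it is shown in \cite{PSW} that for fixed $\mu$ and large $n$ the sample complexity is $(1/\eps)^{2g(\mu)}$ up to logarithmic factors, where
$$g(\mu)=\max\Big\{1,\frac{1-\mu}{\mu}\Big\}.$$
Our contribution is a simpler proof of (\ref{eq:MS}), which also reaches this exponent.

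\begin{theorem}\label{thm:main}
For every $\mu\in(0,1]$ there is an algorithm that solves the population recovery problem with probability at least $1-\delta$, using
$$m=O\Big(\Big(\frac{24}{\eps}\Big)^{2g(\mu)}\log\frac2\eps\,\log\frac{2n}{\eps\delta}\Big)$$
samples and time $m\cdot\poly(n,1/\eps,\log m)$. In particular, when $\delta$ is a constant (or even $2^{-n}$), the time and the number of samples both satisfy (\ref{eq:MS}).
\end{theorem}

\noindent The only result that the proof quotes is Hoeffding's inequality.

\subsection{An Explicit Local Inverse}

Vectors and matrices are indexed by $\{0,\ldots,n\}$. We write $e_0=(1,0,\ldots,0)^T$ and $\one=(1,\ldots,1)^T$, and $\|\cdot\|$ is the Euclidean norm. The effect of the erasures is described by the row stochastic matrix
$$A_{i,j}=\binom ij\mu^j(1-\mu)^{i-j}\qquad(A_{i,j}=0\text{ for }j>i),$$
whose $(i,j)$ entry is the probability that exactly $j$ out of $i$ given bits survive. The following notion comes from \cite{DRWY}; we use the terminology of \cite{MS}.

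\begin{definition}
A vector $v$ is an {\em $\eta$-local inverse} if $\|e_0-Av\|_\infty\le\eta$. Its {\em sensitivity} is $\|v\|_\infty$.
\end{definition}

A local inverse of small sensitivity is all that an algorithm needs (see Section~\ref{sec:reduction}). The difficulty is that the exact solution of $Au=e_0$ has entries $u_j=(1-1/\mu)^j$, and these grow exponentially when $\mu<1/2$.

How has this difficulty been overcome? Moitra and Saks \cite{MS} find the best local inverse by linear programming. They rewrite the dual program as an extremal problem for polynomials, relax it to one about maxima on complex disks, and apply a M\"obius transformation and the three circle theorem. The shortest proofs we know of are those in \cite{DOS,PSW}. They too pass from a linear program to an extremal problem on complex disks, which they settle with a conformal map and the three lines theorem. In addition, \cite[Section 5]{PSW} gives an explicit estimator that averages random truncations of $u$, following the smoothing method of \cite{OSW}. Its exponent is larger, with $\max\{1,(2-3\mu)/\mu\}$ in place of $g(\mu)$.

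We will instead rewrite $Au=e_0$ as a system $Mu=\one$ in which no binomial coefficients appear. We then approach its solution along the differential equation $v'=\one-Mv$, starting from zero, and stop early. The error decays exponentially in time, and $v$ grows at most exponentially, at rates that do not depend on $n$. So when the error reaches $\eta$, the sensitivity is only a power of $1/\eta$.

Several of these ideas have antecedents. Stopping a differential equation early is a standard treatment of ill-posed problems, known as Showalter's method (see \cite{R}). Taking partial sums multiplies a generating function by $1/(1-z)$, which is the conformal map used in \cite{DOS}, and our matrix exponential is the counterpart of the exponential weight in the textbook proof of the three lines theorem. Finally, our vector can be written in terms of Laguerre polynomials as $v_j(t)=\int_0^te^{-\tau}L_j(\tau/\mu)\,d\tau$, and the two identities below correspond to their classical multiplication formula and orthogonality. None of these connections is needed in the proof.

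\section{Reduction to a Local Inverse}\label{sec:reduction}

We start with the reduction of Dvir et al.\ \cite{DRWY}, which is also used in \cite{MS,DOS,PSW}. We include a proof for completeness.

\begin{lemma}\label{lem:reduction}
Given an $(\eps/6)$-local inverse $v$ of sensitivity at most $\sigma$, population recovery can be solved with probability at least $1-\delta$ using $m=\big\lceil 72\,\sigma^2\eps^{-2}\log\frac{12n}{\eps\delta}\big\rceil$ samples and $O(mn^2/\eps)$ arithmetic operations.
\end{lemma}

\begin{proof}
For a binary string $b$ of length $\ell\le n$, let $\pi(b)$ be the probability that the hidden string begins with $b$. In a sample, let $J$ count the positions among the first $\ell$ that survive and disagree with $b$. Our estimate $\widetilde\pi(b)$ is the average of $v_J$ over the $m$ samples.

If the hidden string disagrees with $b$ in $i$ of the first $\ell$ positions, then the conditional mean of $v_J$ is $(Av)_i$. This is within $\eps/6$ of $1$ when $i=0$, and within $\eps/6$ of $0$ otherwise. Hence the mean of $\widetilde\pi(b)$ is within $\eps/6$ of $\pi(b)$. Hoeffding's inequality \cite{H} says that an average of $m$ independent variables in $[-\sigma,\sigma]$ is farther than $\gamma$ from its mean with probability at most $2e^{-m\gamma^2/(2\sigma^2)}$. Taking $\gamma=\eps/6$, we see that for each fixed $b$ the bound
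\begin{equation}\label{eq:good}
|\widetilde\pi(b)-\pi(b)|\le\eps/3
\end{equation}
fails with probability at most $\eps\delta/(6n)$. Call $b$ {\em heavy} if $\pi(b)\ge\eps/3$. There are at most $3/\eps$ heavy strings of each length. So with probability at least $1-\delta$, (\ref{eq:good}) holds for every one-bit extension of every heavy string of length less than $n$. Suppose that it does.

Let $S_0$ consist of the empty string, and let $S_{\ell+1}$ consist of the one-bit extensions $b$ of strings in $S_\ell$ that have $\widetilde\pi(b)\ge2\eps/3$. By (\ref{eq:good}) and induction, $S_\ell$ contains only heavy strings, and it contains every $b$ of length $\ell$ with $\pi(b)\ge\eps$. Thus $S_n$, with its estimates, is a correct output. The algorithm gives up if any $S_\ell$ has more than $3/\eps$ elements, so it always computes at most $6n/\eps$ estimates, each in $O(mn)$ operations.
\end{proof}

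It remains to supply the local inverse. We will show:

\begin{theorem}\label{thm:inverse}
For all $n$, $\mu\in(0,1]$ and $\eta\in(0,1)$, an $\eta$-local inverse of sensitivity $O\big((4/\eta)^{g(\mu)-1}\sqrt{\log(2/\eta)}\big)$ can be computed in time $\poly(n,\log(2/\eta))$.
\end{theorem}

Taking $\eta=\eps/6$ and applying Lemma~\ref{lem:reduction} gives the bounds of Theorem~\ref{thm:main}. They imply (\ref{eq:MS}) because $1-\mu\le\log\frac1\mu$, so that $g(\mu)\le\frac1\mu\log\frac2\mu+1$.\footnote{The factor $24^{2g(\mu)}$ is a constant for fixed $\mu$. It can also be absorbed uniformly in $\mu$: outside the trivial case $n/\eps<2$ we have $24/\eps\le(n/\eps)^6$, and $6g(\mu)\le\frac1\mu\log\frac2\mu+O(1)$ on $(0,1]$.}

\section{A Transformed Linear System}\label{sec:system}

Let $N$ be the matrix with ones strictly below the diagonal and zeros elsewhere, so that $(Nx)_i=x_0+\cdots+x_{i-1}$. We need two facts about it.

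\begin{claim}\label{clm:commute}
$AN=\mu NA$.
\end{claim}

\begin{proof}
The $(i,j)$ entries of the two sides are $\sum_{k>j}A_{i,k}$ and $\sum_{k<i}\mu A_{k,j}$. Both equal the probability that more than $j$ out of $i$ bits survive. The first sum splits this event by the number $k$ of survivors, and the second by the position $k+1$ of the $(j+1)$st survivor.
\end{proof}

\begin{claim}\label{clm:square}
$2x^TNx=(\one^Tx)^2-\|x\|^2$ for every $x\in\R^{n+1}$.
\end{claim}

\begin{proof}
Both sides equal $2\sum_{j<i}x_ix_j$.
\end{proof}

Now set $M=I+N/\mu$. By Claim~\ref{clm:commute}, and because $A$ is stochastic,
\begin{equation}\label{eq:intertwine}
AM=(I+N)A\qquad\text{and}\qquad A\one=\one=(I+N)e_0.
\end{equation}
Hence $u=M^{-1}\one$ solves $Au=e_0$. Our local inverse is a point on a path from $0$ to $u$:
\begin{equation}\label{eq:flow}
v(t)=u-e^{-tM}u,\qquad\text{so that}\qquad v(0)=0\quad\text{and}\quad v'=\one-Mv.
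\end{equation}
The following lemma, proved in the next section, bounds its error and its size.

\begin{lemma}\label{lem:flow}
For every $t\ge0$,
$$\|e_0-Av(t)\|^2\le e^{-t}\qquad\text{and}\qquad\|v(t)\|^2\le\mu\int_0^te^{(1/\mu-2)\tau}\,d\tau.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Take $t=\lceil2\log(2/\eta)\rceil$, so that $2/\eta\le e^{t/2}\le4/\eta$. Since $\max\{0,1/\mu-2\}=g(\mu)-1$, the lemma shows that $v(t)$ is an $(\eta/2)$-local inverse of sensitivity at most $\sqrt t\,(4/\eta)^{g(\mu)-1}$.

To compute it, note that $N^{n+1}=0$, and so
$$v(t)=u-e^{-t}\sum_{k=0}^n\frac{(-t/\mu)^k}{k!}N^ku.$$
Both $u$ and the sum are rational vectors that can be computed exactly in time $\poly(n,t)$. Thus $\poly(n,t)$ bits of $e^{-t}$ give every entry of $v(t)$ to within $\eta/2$. As $A$ is stochastic, this rounding adds at most $\eta/2$ to the error and to the sensitivity.
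\end{proof}

We remark that the lemma also recovers the sensitivity bound $(1/\eta)^{\frac1\mu\log\frac2\mu}$ of \cite{MS}, with no hidden constant. The integral is at most $e^{(1/\mu-1)t}\int_0^te^{-\tau}d\tau\le e^{(1/\mu-1)t}$, so $v(2\log\frac1\eta)$ is an $\eta$-local inverse of sensitivity at most $(1/\eta)^{(1-\mu)/\mu}$.

\section{Proof of Lemma~\ref{lem:flow}}

First consider the error $r=e_0-Av$. By (\ref{eq:flow}) and (\ref{eq:intertwine}),
$$r'=-A\one+AMv=-(I+N)r.$$
Claim~\ref{clm:square} now gives
$$\big(\|r\|^2\big)'=-2\|r\|^2-2r^TNr=-\|r\|^2-(\one^Tr)^2\le-\|r\|^2.$$
So $e^t\|r(t)\|^2$ is nonincreasing. It equals $1$ at $t=0$, which proves the first bound.

Next consider $v$ itself, and write $s=\one^Tv$ and $c=1/\mu-2$. By (\ref{eq:flow}) and Claim~\ref{clm:square},
$$\big(\|v\|^2\big)'=2s-2\|v\|^2-\frac{s^2-\|v\|^2}{\mu}=c\|v\|^2+\mu-\frac{(s-\mu)^2}{\mu}\le c\|v\|^2+\mu.$$
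So $\big(e^{-ct}\|v(t)\|^2\big)'\le\mu e^{-ct}$. Integrating from $0$, where $v$ vanishes, proves the second bound. \qed

\section{Open Question}

Is there an equally direct argument when bits are flipped rather than erased? In that model, De, Saks and Tang \cite{DST} gave an algorithm whose running time is polynomial in $n$, $1/\eps$ and the support size. For unrestricted support, with the noise rate and $\eps$ fixed, the sample complexity is $\exp(\Theta(n^{1/3}))$, and the proofs in \cite{DOS,PSW} use complex analysis. Our argument depends on the erasure model through Claim~\ref{clm:commute}, and we do not know an identity that can take its place for bit flips.

\end{document}
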